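# Wilks' theorem at the root-volume rate for spectral parameters of irregularly spaced spatial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing frequency domain empirical likelihood for irregularly spaced spatial data obtains a chi-squared limit by thinning the frequency grid, which costs a power of the size of the sampling region in precision. We construct an empirical likelihood without this loss, using block periodograms whose weights are calibrated to the observed lags. For almost every sequence of sites, the unscaled log-ratio statistic has a standard chi-squared limit. The result holds in every dimension, for non-Gaussian fields with $4+\zeta$ moments, for an unknown nonuniform design, and under pure or mixed increasing domain asymptotics, including the infill rates previously excluded. The underlying central limit theorem is proved rather than assumed. We also derive local power and asymptotic normality of the maximum empirical likelihood estimator. For smooth estimating functions and sufficiently regular fields, or under fast infilling, the method attains the root-volume rate, which cannot be improved.

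## 1. Introduction

Frequency domain methods allow inference about spatial covariance without a model for the joint distribution of the data. Suppose that a stationary field $Z(\cdot)$ with spectral density $\phi$ is observed at $n$ scattered sites in a region of $\mathbb R^d$ with diameter of order $\lambda$. Many parameters $\theta$, such as autocorrelations and variogram parameters, are defined by an equation

$$\int G_\theta(\omega)\phi(\omega)\,d\omega=0,\qquad G_\theta:\mathbb R^d\to\mathbb R^r. \tag{1.1}$$

Put $c=n/\lambda^d$. Bounded $c$ corresponds to pure increasing domain (PID) asymptotics, and $c\to\infty$ to mixed increasing domain (MID) asymptotics.

Bandyopadhyay, Lahiri and Nordman [1], hereafter [BLN], built an empirical likelihood (EL) for (1.1) from periodogram ordinates. Their grid has spacing $\lambda^{-\kappa}$ and cut-off of order $\Omega=\lambda^{\eta-\kappa}$, with $0<\kappa<\eta<1$. They showed that a rescaled log-ratio is asymptotically chi-squared for almost every design. This theorem has three limitations. The central limit theorem for the periodogram sum is a hypothesis, their (C.4)(ii). Infill rates with $c^2\asymp\Omega^d$ are excluded. Most importantly, their estimate of the integral in (1.1) has standard error of order

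$$\lambda^{-\kappa d/2}\,(1+\Omega^{d/2}/c), \tag{1.2}$$

which is polynomially larger than the root-volume rate $\lambda^{-d/2}$. Van Hala et al. [15] extended the approach to general tests of covariance structure, and showed in [14] that its point estimator need not have a normal limit.

Denser grids reduce the variance but raise other difficulties; see Matsuda and Yajima [10]. Subba Rao [13] pointed out the inefficiency of the sparse grid. On the Fourier grid she obtained a central limit theorem for Gaussian fields and a pivot for uniform sites. Eckle, van Delft and Dette [4] showed that edge effects leave this limit correctly centred only for $d=1$. By tapering they reached $d\le3$, for uniform sites under MID, and remarked that $d>3$ does not appear attainable. These limits average over the random sites, whereas that of [BLN] is conditional on them.

We construct an EL ratio $\mathcal R_n$ for which

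$$-2\log\mathcal R_n(\theta_0)\xrightarrow{d}\chi^2_r\quad\text{for almost every design},$$

in every dimension and under both PID and MID. Its estimating equation has standard error of order at most

$$\lambda^{-d/2}\,(1+\Omega^{d/2}/c), \tag{1.3}$$

apart from a subpolynomial factor that is absent for autocorrelations and variograms. At a given cut-off, (1.3) improves on (1.2) by the factor $\lambda^{(1-\kappa)d/2}$.

The construction weights pairs of sites so that their lags integrate polynomials exactly over small cells. This controls the edge effect and the design bias together, for the realized sites. Its ingredients have precedents:

- lag binning (Gaster and Roberts [6]) and normalization by pair counts (Guyon [7]);
- local polynomial variogram estimation [5] and survey calibration [2];
- blockwise EL (Kitamura [9]), developed for irregular sites by Van Hala, Nordman and Zhu [16] and for time series periodograms by Yu, Kaiser and Nordman [17].

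What is new is the conditional limit theory for (1.1) at the rate (1.3).

The gain has a price. The statistic differs from that of [BLN] and involves a block size, although all admissible block sizes give the same limit and rate. We also need nondegeneracy of products of the field and a growth restriction on the mixing coefficient. We do not study finite-sample behavior.

Section 2 describes the design and the periodogram, and Section 3 the method. Section 4 gives the conditions, Section 5 the main results, and Section 6 the proofs.

## 2. Preliminaries

### 2.1. Spatial sampling design

Let $Z(\cdot)$ be measurable and second-order stationary, with mean zero and covariance $\sigma(h)=\int e^{\iota h'\omega}\phi(\omega)\,d\omega$. As in [BLN], the sites are $s_i=\lambda X_i$, $1\le i\le n$. The $X_i$ are i.i.d., independent of $Z$, with unknown density $f$ on $\mathcal D_0\subset(-1/2,1/2]^d$. We assume that $\lambda=\lambda_n\ge n^{\varepsilon_0}$ for some $\varepsilon_0>0$ and that $\inf_n c>0$. The sequence $c$ need not converge.

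We work on a nonempty open set $\mathcal D_*\subset\mathcal D_0$ where $f$ is bounded away from zero. If $f$ is positive and continuous, any open set with compact closure in $\mathcal D_0$ will do. Distances between sites and between sets are in the maximum norm.

### 2.2. A calibrated block periodogram

Choose a block side $b$, a maximal lag $L\le b$, a cell width $\delta$ and a fixed degree $q\ge0$. The cut-off $\Omega$ will be of order $1/\delta$.

Let $B_1,\dots,B_m$ be those cubes $(b+3L)i+[0,b)^d$, $i\in\mathbb Z^d$, whose closed $L$-neighborhoods $B_j^+$ lie in $\lambda\mathcal D_*$. The $B_j^+$ are at least $L$ apart, and $mb^d\asymp\lambda^d$ when $b=o(\lambda)$. The lag cells are

$$C_k=\delta k+(-\delta/2,\delta/2)^d,\qquad k\in\mathbb Z^d,\quad \delta\|k\|_\infty\le L.$$

An ordered pair $P=(i,l)$, $i\ne l$, has lag $h_P=s_i-s_l$ and product $Z_P=Z(s_i)Z(s_l)$. Let $\mathcal P_{jk}$ be the set of pairs with midpoint in $B_j$ and lag in $C_k$. Both sites of such a pair lie in $B_j^+$.

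Let $\mathbf v(t)$ be the vector of monomials of degree at most $q$, starting with $1$, and let $\bar{\mathbf v}$ be its integral over $(-1/2,1/2)^d$. For $P\in\mathcal P_{jk}$ put $t_P=h_P/\delta-k$, and define

$$T_{jk}=\sum_{P\in\mathcal P_{jk}}\mathbf v(t_P)\mathbf v(t_P)',\qquad W_P=\bar{\mathbf v}'T_{jk}^{-1}\mathbf v(t_P),\qquad \hat\sigma_{jk}=\sum_{P\in\mathcal P_{jk}}W_PZ_P,$$

with $W_P=0$ if $T_{jk}$ is singular. Thus $\hat\sigma_{jk}$ is the average over $C_k$ of the least squares polynomial fitted to the points $(h_P,Z_P)$. When $T_{jk}$ is nonsingular,

$$\sum_{P\in\mathcal P_{jk}}W_P\mathbf v(t_P)=\bar{\mathbf v}. \tag{2.1}$$

Fix a smooth even function $\psi_1:\mathbb R\to[0,1]$ that equals $1$ on $[-\pi/2,\pi/2]$ and is supported in $(-\pi,\pi)$. Put

$$\psi(u)=\prod_l\psi_1(u_l),\qquad S(u)=\prod_l\frac{\sin(u_l/2)}{u_l/2},\qquad \Psi=\psi/S.$$

The calibrated periodogram of block $j$ is

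$$\hat I_j(\omega)=\Big(\frac{\delta}{2\pi}\Big)^d\Psi(\delta\omega)\sum_k\psi(\pi\delta k/L)\,\hat\sigma_{jk}\cos(\delta k'\omega).$$

Division by $S$ undoes the averaging over cells.

## 3. The empirical likelihood method

### 3.1. Description of the method

Let $\theta\in\Theta\subset\mathbb R^p$, and let $G_\theta$ be bounded and even, with $r\ge p$ components. Put $\xi_j(\theta)=\int G_\theta\hat I_j$, and define

$$\mathcal R_n(\theta)=\sup\Big\{\prod_{j=1}^m mp_j:\ p_j\ge0,\ \sum_jp_j=1,\ \sum_jp_j\xi_j(\theta)=0\Big\},$$

with $\sup\emptyset=0$. Write $\ell_n(\theta)=-2\log\mathcal R_n(\theta)$. For a given $G=G_\theta$ we have $\xi_j=\sum_ka_k\hat\sigma_{jk}$, where

$$a_k=\psi(\pi\delta k/L)\,a_k^0,\qquad a_k^0=\Big(\frac{\delta}{2\pi}\Big)^d\int G(\omega)\Psi(\delta\omega)\cos(\delta k'\omega)\,d\omega .$$

### 3.2. Examples of estimating equations

The following examples are taken from [BLN].

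**Example 1 (Autocorrelations).** $G_\theta(\omega)=(\cos h_1'\omega,\dots,\cos h_p'\omega)'-\theta$.

**Example 2 (Spectral distribution function).** $G_\theta$ is the even part of $(\mathbb 1\{\omega\le t_l\})_{l\le p}-\theta$, with coordinatewise inequalities.

**Example 3 (Variogram fitting).** For a normalized semivariogram model $\gamma(\cdot\,;\theta)$, take $G_\theta(\omega)=\sum_l\{1-\cos h_l'\omega-\gamma(h_l;\theta)\}\nabla_\theta\gamma(h_l;\theta)$. The terms in braces may also be used as separate components, which gives an over-identified system.

## 4. Regularity conditions

### 4.1. Notation

We write $|\cdot|$ for the Euclidean or operator norm and $C$ for generic constants. Matrix inequalities refer to the nonnegative definite order. Let $\alpha(x;v)$ be the supremum of the strong mixing coefficients of $Z$ between two sets at distance at least $x$, each a union of at most $v$ unit cubes.

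Let $\bar\sigma_k$ be the average of $\sigma$ over $C_k$. Let $e_k$ be the error of best uniform approximation to $\sigma$ on $C_k$ by polynomials of degree at most $q$. For a given $G$, define

$$\Pi_n=\frac{1}{c^2\delta^d}\sum_ka_ka_k',\qquad \Lambda_n=I+\Pi_n,\qquad \tilde a_k=\Lambda_n^{-1/2}a_k,\qquad A_n=1+\sum_k|\tilde a_k|.$$

Parseval's identity gives

$$\sum_k|a_k^0|^2\le C\min\Big\{\|G\|_\infty^2,\ \delta^d\int|G|^2\Big\}. \tag{4.1}$$

The number of pairs per block and cell is of order $\nu=c^2b^d\delta^d$. Finally, let

$$\Gamma_j=b^d\operatorname{Var}\Big(\sum_k\frac{a_k}{b^d\delta^d}\int_{B_j}\int_{C_k}Z(x+h/2)Z(x-h/2)\,dh\,dx\Big).$$

This is the scaled variance that $\xi_j$ would have if the field were observed everywhere.

### 4.2. Conditions

**(C.0)** $\alpha(x;v)\le\gamma_1(x)\gamma_2(v)$, with $\gamma_1$ nonincreasing and $\gamma_2$ nondecreasing.

**(C.1)** For some $\zeta\in(0,1]$, $\sup_sE|Z(s)|^{4+\zeta}<\infty$ and $\sum_{k\ge1}k^{3d}\gamma_1(k)^{\zeta/(4+\zeta)}<\infty$.

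**(C.2)** On $\mathcal D_*$, $f$ is Hölder continuous and bounded away from zero.

**(C.3)** $G$ is bounded and even, and $A_n=\lambda^{o(1)}$.

**(C.4)** (i) $b=\lambda^a$ with $0<a<1$, $L\le b$, $L\to\infty$, $\delta\to0$, $\nu\ge\lambda^{\varepsilon_1}$ for some $\varepsilon_1>0$, and $m\gamma_1(L)\gamma_2((2\lambda)^d)\to0$.

(ii) $\big|\Lambda_n^{-1/2}\big(\sum_ka_k\bar\sigma_k-\int G\phi\big)\big|+\sum_k|\tilde a_k|e_k=o(\lambda^{-d/2})$.

**(C.5)** (i) $\inf_{s,t}\operatorname{Var}(Z(s)Z(t))>0$.

(ii) $\Gamma_j+\Pi_n\ge c_0I$ for some $c_0>0$, all $j$ and all large $n$.

Conditions (C.0) and (C.1) are the moment and mixing conditions of [BLN], with unions of cubes in place of rectangles. They imply

$$\gamma_1(x)\le Cx^{-(3d+1)(4+\zeta)/\zeta},\qquad x\ge1. \tag{4.2}$$

Hence the last part of (C.4)(i) holds when $L\ge\lambda^{1/2}$ and $\gamma_2(v)=O(v^7)$. Condition (C.2) is weaker than its counterpart in [BLN], and no boundary condition on $\mathcal D_0$ is needed.

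Condition (C.3) takes the place of their (C.5)′. The Cauchy–Schwarz inequality gives $A_n\le1+CcL^{d/2}$. So under PID, (C.3) holds for every bounded $G$ if the mixing is fast enough to allow $L=\lambda^{o(1)}$.

Condition (C.4)(ii) is a deterministic undersmoothing requirement that does not involve $f$. A requirement of this kind is implicit in the limit theorem assumed in [BLN]. To verify it, put

$$A_n^0(G)=\sum_k|a_k|,\qquad \mathcal B_n(G)=\Big|\sum_ka_k\bar\sigma_k-\int G\phi\Big|+\sum_k|a_k|e_k .$$

Then $A_n\le1+A_n^0$, and (C.4)(ii) holds if $|\Lambda_n^{-1/2}|\,\mathcal B_n=o(\lambda^{-d/2})$. We use the smoothness assumption

$$\int_{|\omega|>x}\phi(\omega)\,d\omega=O(x^{-\beta})\quad\text{for some }0<\beta<q+1. \tag{4.3}$$

**Proposition 4.1.** *Assume (C.0), (C.1) and (C.4)(i), and let $G$ be fixed, bounded and even. In (a) and (b), assume also (4.3) and $L\ge\lambda^{1/2}$.*

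*(a) If $G$ is the Fourier transform of a finite vector measure, then $A_n^0=O(1)$ and $\mathcal B_n=O(\delta^\beta)+o(\lambda^{-d/2})$. If $G$ is a trigonometric polynomial with linearly independent components, as in Examples 1 and 3, then $\sum_ka_ka_k'$ has a nonsingular limit.*

*(b) If $\delta\ge\lambda^{-7}$, then $\mathcal B_n=O((1+A_n^0)\delta^\beta)+o(\lambda^{-d/2})$. In Example 2, $A_n^0=O(\log^d\lambda)$.*

*(c) Under PID, (C.5)(ii) holds if the components of $G$ are linearly independent in $L^\infty$.*

*(d) Suppose that $\operatorname{cum}(Z(s),Z(t),Z(u),Z(v))$ is a nonnegative definite kernel in $(s,t)$ and $(u,v)$. If $A_n^0=\lambda^{o(1)}$ and $\int GG'\phi^2$ is nonsingular, then (C.5) holds at every infill rate.*

Part (d) covers Gaussian fields and moving averages of a Lévy noise.

## 5. Asymptotic distribution of the ratio statistic

### 5.1. One limit under PID and MID

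From now on, $E$, $\operatorname{Var}$, $O_p$ and convergence in distribution refer to $Z$, with the sites held fixed. Put

$$\bar\xi=m^{-1}\sum_j\xi_j,\qquad V_n=m^{-2}\sum_j\operatorname{Var}(\xi_j).$$

**Theorem 5.1.** *Let (C.0)–(C.5) hold for $G=G_\theta$. Then the following statements hold for almost every sequence $X_1,X_2,\dots$.*

*(a) If $\int G_\theta\phi=0$, then $-2\log\mathcal R_n(\theta)\xrightarrow{d}\chi^2_r$.*

*(b) $V_n^{-1/2}(\bar\xi-\int G_\theta\phi)\xrightarrow{d}N(0,I)$, and for large $n$,*
$$C^{-1}\lambda^{-d}\Lambda_n\le V_n\le CA_n^2\lambda^{-d}\Lambda_n .$$

*(c) Allow $\theta$ and the law of $Z$ to depend on $n$, with the conditions holding uniformly, and put $\tau_n=V_n^{-1/2}\int G_\theta\phi$. If $|\tau_n|\to\tau<\infty$, then $\ell_n(\theta)$ converges in distribution to $\chi_r^2$ with noncentrality $\tau^2$. If $|\tau_n|\to\infty$, then $\ell_n(\theta)\to\infty$ in probability.*

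Thus $\{\theta:\ell_n(\theta)\le\chi^2_{1-\alpha,r}\}$ has asymptotic coverage $1-\alpha$, with no scaling factor and no estimate of $f$ or of the fourth-order spectrum. Part (b) and (4.1) give (1.3). The case $c^2\delta^d\asymp1$, which corresponds to the boundary excluded in [BLN], needs no separate treatment.

### 5.2. Point estimation and tests of moment conditions

In all three examples, $G_\theta=M(\theta)H$ for a matrix $M(\theta)$ and a fixed bounded even vector function $H$. For such functions put

$$\mu=\int H\phi,\qquad \varrho_n^2=\lambda^{-d}|\Lambda_n(H)|.$$

Suppose that $\Theta$ is compact and that $M$ is continuously differentiable. Suppose also that $M(\theta)\mu$ vanishes only at an interior point $\theta_0$, where its derivative $D$ has rank $p$. Let $\hat\theta$ minimize $\ell_n$ over $\Theta$ up to $o_p(1)$.

**Theorem 5.2.** *In this setting, assume (C.0)–(C.2), (C.4)(i), and (C.5) for $G_{\theta_0}$. Suppose that*
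$$A_n^0(H)=O(1),\qquad \mathcal B_n(H)=o(\varrho_n),\qquad \lambda^{-d}\Lambda_n(G_{\theta_0})\ge C^{-1}\varrho_n^2I.$$
*Then, for almost every design and with $V_n$ evaluated at $\theta_0$:*

*(a) for each fixed $x$, the region $\{\theta:\ell_n(\theta)\le x\}$ lies within $O_p(\varrho_n)$ of $\theta_0$;*

*(b) $(D'V_n^{-1}D)^{1/2}(\hat\theta-\theta_0)\xrightarrow{d}N(0,I_p)$;*

*(c) $\ell_n(\theta_0)-\ell_n(\hat\theta)\xrightarrow{d}\chi_p^2$ and $\ell_n(\hat\theta)\xrightarrow{d}\chi^2_{r-p}$.*

Part (b) supplies the normal limit that can fail on the sparse grid [14].

### 5.3. Rates of convergence

**Corollary 5.3.** *Assume (C.0)–(C.2), (C.5), (4.3) and $\gamma_2(v)=O(v^7)$. Take $L=\lambda^{1/2}$ and $1/2<a<1$.*

*(a) Let $G$ be smooth, even and compactly supported, and let $\beta>d/2$. Take $\delta=\lambda^{-a'}$ with $d/(2\beta)<a'<a$. Then Theorem 5.1 applies with $V_n\asymp\lambda^{-d}I$, in every dimension and under both PID and MID.*

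*(b) Let $G$ be an even trigonometric polynomial with linearly independent components, and let $a>d/(2\beta+d)$. Take*
$$\delta=\epsilon_n\max\{(n^2/\lambda^d)^{-1/(2\beta+d)},\ \lambda^{-d/(2\beta)}\},$$
*where $\epsilon_n\to0$ and $1/\epsilon_n=\lambda^{o(1)}$. Then Theorem 5.1 applies with*
$$|V_n|^{1/2}\le C\big\{\lambda^{-d/2}+\epsilon_n^{-d/2}(n^2/\lambda^d)^{-\beta/(2\beta+d)}\big\}.$$
*If $H$ is also a trigonometric polynomial and $G=G_{\theta_0}$, the three displayed assumptions of Theorem 5.2 hold, with the same bound on $\varrho_n$.*

In (b), the rate is $\lambda^{-d/2}$ when $c\gg\lambda^{d^2/(4\beta)}$ and $\epsilon_n$ decreases slowly enough. Under PID it is $n^{-\beta/(2\beta+d)}$, up to a factor that may diverge arbitrarily slowly.

For comparison, consider [BLN] under PID. Since $\lambda^\kappa\Omega\le\lambda$, their standard error (1.2) is at least of order $\lambda^{-d/2}\Omega^d$. If it must also dominate a truncation bias of order $\Omega^{-\beta}$, it is at least of order $n^{-\beta/(2\beta+2d)}$. For an exponential covariance in the plane ($d=2$, $\beta=1$), the rate improves from $n^{-1/6}$ to essentially $n^{-1/4}$.

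We do not claim that the second term in (b) is optimal. The root-volume term is optimal, as the following two-point bound shows.

**Proposition 5.4.** *Let $G$ be bounded, even and not almost everywhere zero. Let $\phi_0$ be the spectral density of a compactly supported covariance, with $\int G\phi_0=0$ and $\phi_0(\omega)\ge C^{-1}(1+|\omega|)^{-C}$. There is a function $\phi_1$ with $\int G\phi_1\ne0$ such that $\phi_t=\phi_0+t\phi_1$ is a spectral density for small $|t|$, and the following holds. For large $\lambda$ and any sites in $\lambda\mathcal D_0$, the Gaussian laws of the data under $\phi_t$ and $\phi_0$ are within $C|t|\lambda^{d/2}$ in total variation.*

Hence no test can detect all violations of (1.1) of a given size $o(\lambda^{-d/2})$, however many sites are sampled.

## 6. Proofs of the results

### 6.1. Notation and lemmas

Let $E_X$ denote expectation over the design. Write $o_*(1)$ for a term that is $O(\lambda^{-\varepsilon})$ for some $\varepsilon>0$, uniformly in all indices. Then $\lambda^{o(1)}o_*(1)=o_*(1)$. Lemmas 6.2–6.4 assume (C.0)–(C.3) and (C.4)(i), and hold for almost every design and all large $n$.

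We use the covariance inequality [3, Section 1.2.2]: if $U$ and $U'$ have strong mixing coefficient $\alpha$, then

$$|\operatorname{Cov}(U,U')|\le8\alpha^{1-2/s}\|U\|_s\|U'\|_s,\qquad 2<s\le\infty.$$

With $s=4+\zeta$ and (4.2), it gives

$$|\sigma(h)|\le C(1+|h|)^{-(9d+3)}. \tag{6.1}$$

Put $\rho(x)=(1+x)^{-(3d+1)/2}$, so that $\rho(\|\cdot\|_\infty)$ is integrable on $\mathbb R^d$. For pairs $P,Q$, let $\rho_{PQ}$ be $\rho$ evaluated at the smallest distance between a site of $P$ and a site of $Q$. If $U$ is a function of $Z_P$ and $U'$ is a function of $Z_Q$, then

$$|\operatorname{Cov}(U,U')|\le C\|U\|_{2+\zeta/4}\|U'\|_{2+\zeta/4}\,\rho_{PQ}. \tag{6.2}$$

The first lemma is a moment version of a bound of Kim–Vu type [8].

**Lemma 6.1.** *Let $U=\sum F(X_{i_1},\dots,X_{i_w})$, summed over distinct indices, with $w\le4$. Suppose that $n^wE_X|F|\le\mathfrak e_0$. Suppose also that whenever $l\ge1$ arguments are fixed at arbitrary values, $n^{w-l}$ times the expectation of $|F|$ over the others is at most $\mathfrak e_1$. Then almost surely, for every $\varepsilon>0$ and all large $n$,*
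$$|U-E_XU|\le\lambda^\varepsilon(\mathfrak e_0\mathfrak e_1+\mathfrak e_1^2)^{1/2},$$
*simultaneously over any prescribed family of $n^{O(1)}$ such statistics.*

*Proof.* Expand $E_X(U-E_XU)^{2N}$ as a sum over $2N$ index tuples. A term vanishes unless every tuple meets another, so the intersection graph of the tuples has $v\le N$ components.

Fix one of the finitely many coincidence patterns, and bound each centred factor by $|F|+E_X|F|$. Order each component so that every tuple after the first meets an earlier one. Summing and integrating in reverse order gives at most $(2\mathfrak e_0)^v(2\mathfrak e_1)^{2N-v}$. Hence the moment is at most $C_N(\mathfrak e_0\mathfrak e_1+\mathfrak e_1^2)^N$. Since $\lambda\ge n^{\varepsilon_0}$, Markov's inequality with large $N$ and the Borel–Cantelli lemma finish the proof. ∎

Let $f_j$ be the value of $f(\cdot/\lambda)$ at the centre of $B_j$, and put $\nu_j=f_j^2\nu$. By (C.2), the density of a site equals $\lambda^{-d}f_j(1+o_*(1))$ on $B_j^+$.

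**Lemma 6.2.** *For $P\in\mathcal P_{jk}$, $W_P=\nu_j^{-1}(1+o_*(1))$. Moreover, $|E\hat\sigma_{jk}-\bar\sigma_k|\le3e_k$.*

*Proof.* Let $T=\int_{(-1/2,1/2)^d}\mathbf v\mathbf v'$, which is nonsingular. Changing variables to midpoint and lag gives $E_XT_{jk}=\nu_j(T+o_*(1))$.

There are $n^{O(1)}$ pairs $(j,k)$. Lemma 6.1 applies to the entries of $T_{jk}$ with $\mathfrak e_0=C\nu$ and $\mathfrak e_1=C(1+c\delta^d)$, and

$$\mathfrak e_1/\nu=C\{\nu^{-1}+(cb^d)^{-1}\}=o_*(1).$$

Thus $T_{jk}=\nu_j(T+o_*(1))$. The first column of $T$ is $\bar{\mathbf v}$, so $\bar{\mathbf v}'T^{-1}\mathbf v(t)=1$ for all $t$. This proves the first claim.

The weights are therefore positive, and they sum to one by (2.1). For the second claim, subtract the best approximating polynomial from $\sigma$ and apply (2.1). ∎

For $P\in\mathcal P_{jk}$ put $w_P=b^{d/2}\tilde a_kW_P$. With sums over $\bigcup_k\mathcal P_{jk}$, define

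$$Y_j=b^{d/2}\Lambda_n^{-1/2}(\xi_j-E\xi_j)=\sum_Pw_P(Z_P-EZ_P),\qquad R_j=\sum_{P,Q}|w_P||w_Q|\rho_{PQ}.$$

**Lemma 6.3.** *$E|Y_j|^2\le CR_j\le CA_n^2$. Under (C.5), also $\operatorname{Var}(Y_j)\ge C^{-1}I$.*

*Proof.* The first inequality follows from (6.2).

*Step 1: concentration over the design.* Let $g(h)=|\tilde a_k|/\nu$ on $C_k$. The definition of $\Lambda_n$ gives $\sum_k|\tilde a_k|^2\le rc^2\delta^d$. Therefore

$$c^2\!\int g\le A_nb^{-d},\qquad c^2\!\int g^2\le rb^{-2d},\qquad \sup g\le C(\nu b^d)^{-1/2}.$$

Put $\bar g=A_nb^{-d}+(\nu b^d)^{-1/2}$, so that $b^d\bar g^2=o_*(1)$.

Consider a kernel $F(P,Q)$ that depends only on the sites of $P$ and $Q$, vanishes unless both midpoints are in $B_j$, and satisfies

$$|F(P,Q)|\le Cb^dg(h_P)g(h_Q)\rho_{PQ}.$$

Split $\sum_{P,Q}F$ according to whether $P$ and $Q$ share two sites, one site or none. This gives statistics of orders $2$, $3$ and $4$ in Lemma 6.1. Summation and expectation over a free site are bounded by $Cc\int ds$. Bound $\rho_{PQ}$ by the sum of $\rho$ over the four cross distances. The three values of $\mathfrak e_0$ are then at most constant multiples of

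$$c^2b^{2d}\!\int g^2,\qquad c^3b^{2d}\Big(\int g\Big)^2,\qquad c^4b^{2d}\Big(\int g\Big)^2 .$$

Each is at most $CA_n^2$.

To bound $\mathfrak e_1$, fix at least one site. There are two cases.

- Both pairs contain a fixed site. Use $\rho_{PQ}\le1$. Each factor $g$ then contributes either $\sup g$ or $Cc\int g$, and both are at most $C\bar g$.
- Only $P$ contains a fixed site. First integrate over the sites of $Q$ that are not in $P$. This gives at most $Cc\int g$ if $Q$ meets $P$, and $Cc^2\int g$ otherwise. Both are at most $C\bar g$, and $P$ contributes a further factor $C\bar g$.

So $\mathfrak e_1\le Cb^d\bar g^2=o_*(1)$, and Lemma 6.1 yields

$$\sum_{P,Q}F=E_X\sum_{P,Q}F+o_*(1),\qquad E_X\sum_{P,Q}|F|\le CA_n^2. \tag{6.3}$$

Since $|w_P|\le Cb^{d/2}g(h_P)$ by Lemma 6.2, this proves $R_j\le CA_n^2$.

*Step 2: the lower bound.* Let $\chi(s,t)=b^{d/2}\tilde a_k/\nu_j$ when $(s+t)/2\in B_j$ and $s-t\in C_k$, and let $\chi=0$ otherwise. This function is symmetric.

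By Lemma 6.2 and the bound on $R_j$, replacing $w_P$ by the value of $\chi$ at the sites of $P$ changes $\operatorname{Var}(Y_j)$ by $o_*(1)$. Apply (6.3) to each entry of the resulting matrix. In the design expectation, replace the site density by $\lambda^{-d}f_j$ and falling factorials of $n$ by powers. The error is $A_n^2o_*(1)=o_*(1)$. We obtain

$$\begin{aligned}\operatorname{Var}(Y_j)={}&2(cf_j)^2\iint\chi\chi'\operatorname{Var}(Z(s)Z(t))\,ds\,dt\\&+4(cf_j)^3\int\operatorname{Var}\Big(\int\chi(s,t)Z(s)Z(t)\,dt\Big)ds\\&+(cf_j)^4\operatorname{Var}\Big(\iint\chi(s,t)Z(s)Z(t)\,ds\,dt\Big)+o_*(1).\end{aligned}$$

By (C.5)(i), the first term is at least $C^{-1}\Lambda_n^{-1/2}\Pi_n\Lambda_n^{-1/2}$. The second is nonnegative definite. The third equals $\Lambda_n^{-1/2}\Gamma_j\Lambda_n^{-1/2}$. Finally, (C.5)(ii) gives

$$2(\Gamma_j+\Pi_n)\ge c_0I+\Pi_n\ge\min(c_0,1)\Lambda_n,$$

which proves the lower bound. ∎

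**Lemma 6.4.** *For every $t>0$, $\max_jE[|Y_j|^2\mathbb 1\{|Y_j|>t\sqrt m\}]\to0$.*

*Proof.* Take $K=\lambda^\varepsilon$ with $0<4\varepsilon<d(1-a)$. Write $Y_j=Y_j^{(1)}+Y_j^{(2)}$, where $Y_j^{(1)}$ uses the centred variables $Z_P\mathbb 1\{|Z_P|\le K\}$. By (C.1), the remainders have $L^{2+\zeta/4}$ norm at most $CK^{-\zeta/(8+\zeta)}$. So (6.2) and Lemma 6.3 give $E|Y_j^{(2)}|^2=o_*(1)$.

Consider the joint cumulant of four truncated products. It is a polynomial in their joint moments that vanishes when the moments factor across a split into two groups. If the groups are at distance $x$, the covariance inequality and (4.2) therefore bound it by $CK^4\rho(x)^3$.

Take a minimal spanning tree on the four pairs. Deleting its longest edge gives a split whose distance is the length of that edge. Hence the cumulant is at most

$$CK^4\sum_{\mathcal T}\prod_{\{P,Q\}\in\mathcal T}\rho_{PQ},$$

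where $\mathcal T$ ranges over the trees on four labelled vertices.

Any two pairs with a site in a given unit cube have $\rho_{PQ}\ge\rho(1)$. So the sum of $|w_P|$ over such pairs is at most $CR_j^{1/2}$. Summing over unit cubes gives $\max_P\sum_Q|w_Q|\rho_{PQ}\le CR_j^{1/2}$.

Now sum out two leaves of each tree in succession. Each contributes at most $CR_j^{1/2}$, and the remaining edge contributes $R_j$. Every coordinate of $Y_j^{(1)}$ thus has fourth cumulant at most $CK^4R_j^2$ in absolute value. Its variance is at most $CR_j$, so $E|Y_j^{(1)}|^4\le CK^4A_n^4$. Consequently,

$$E[|Y_j|^2\mathbb 1\{|Y_j|>t\sqrt m\}]\le\frac{16E|Y_j^{(1)}|^4}{t^2m}+4E|Y_j^{(2)}|^2=o_*(1).\qquad∎$$

The last lemma is the usual EL expansion (cf. Owen [11]), stated deterministically. Let $\mathcal R$ be the EL ratio for mean zero based on vectors $x_1,\dots,x_m$.

**Lemma 6.5.** *If $1+t'x_j>0$ for all $j$, then*
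$$-\log\mathcal R\ge\sum_j\log(1+t'x_j). \tag{6.4}$$
*Suppose that $S_m=m^{-1/2}\sum_jx_j$ is bounded, $m^{-1}\sum_jx_jx_j'\to I$ and $\max_j|x_j|=o(\sqrt m)$. Then $-2\log\mathcal R=|S_m|^2+o(1)$, uniformly over families in which these assumptions hold uniformly.*

*Proof.* For feasible $p_j$, Jensen's inequality gives $\sum_j\log\{mp_j(1+t'x_j)\}\le0$, which is (6.4).

Uniformly for bounded $u$,

$$\sum_j\log(1+u'x_j/\sqrt m)=u'S_m-|u|^2/2+o(1).$$

On a large ball the left side therefore has an interior maximum, equal to $|S_m|^2/2+o(1)$. At the maximizer, the weights $p_j=\{m(1+u'x_j/\sqrt m)\}^{-1}$ are feasible and give equality in (6.4). ∎

### 6.2. Proofs of the main results

**Proof of Theorem 5.1.** Fix a design for which the lemmas hold. Their proofs use only the constants in the conditions, so they also cover the setting of (c).

Let $\Sigma_n=m^{-1}\sum_j\operatorname{Var}(Y_j)$. Then

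$$V_n=(mb^d)^{-1}\Lambda_n^{1/2}\Sigma_n\Lambda_n^{1/2},$$

and Lemma 6.3 gives the bounds on $V_n$ in (b).

The sets $B_j^+$ are $L$ apart, and together they are a union of at most $(2\lambda)^d$ unit cubes. Let $F_j$ be real functions of the field on $B_j^+$. Applying the covariance inequality $m-1$ times gives

$$\Big|Ee^{\iota\sum_jF_j}-\prod_jEe^{\iota F_j}\Big|\le Cm\gamma_1(L)\gamma_2((2\lambda)^d)\to0. \tag{6.5}$$

Sums of block functions thus have the same limit laws as they would for independent blocks.

Put $y_j=(mV_n)^{-1/2}(\xi_j-E\xi_j)$. Then $m^{-1}\sum_j\operatorname{Var}(y_j)=I$ and $|y_j|^2=Y_j'\Sigma_n^{-1}Y_j\le C|Y_j|^2$. Lemma 6.4 therefore gives the Lindeberg condition. For independent blocks, this condition implies

$$m^{-1/2}\sum_jy_j\xrightarrow{d}N(0,I),\qquad m^{-1}\sum_jy_jy_j'\xrightarrow{p}I,\qquad \max_j|y_j|=o_p(\sqrt m). \tag{6.6}$$

The first two statements carry over by (6.5), and the third uses only a union bound.

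By Lemma 6.2 and (C.4)(ii), $\Lambda_n^{-1/2}(E\xi_j-\int G\phi)=o(\lambda^{-d/2})$ uniformly in $j$. Hence

$$x_j:=(mV_n)^{-1/2}\xi_j=y_j+m^{-1/2}(\tau_n+o(1)), \tag{6.7}$$

uniformly in $j$. With (6.6), this proves (b).

The EL ratio is unchanged when $\xi_j$ is replaced by $x_j$. If $\tau_n$ is bounded, Lemma 6.5 gives

$$\ell_n(\theta)=\Big|m^{-1/2}\sum_jy_j+\tau_n\Big|^2+o_p(1).$$

This proves (a) and the first part of (c).

If $|\tau_n|\to\infty$, let $u=\tau_n/|\tau_n|$ and fix $K>0$. For large $n$, (6.7) gives $u'x_j/\sqrt m\ge z_j:=u'y_j/\sqrt m+K/m$, and $\max_j|z_j|=o_p(1)$. We have $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. So by (6.4), with probability tending to one,

$$\ell_n(\theta)/2\ge\sum_j(z_j-z_j^2)=K+m^{-1/2}\sum_ju'y_j-1+o_p(1).$$

Since $K$ is arbitrary, (c) follows. ∎

**Proof of Theorem 5.2.** We follow the scheme of Qin and Lawless [12], with a global localization step.

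The assumptions imply (C.3) and (C.4)(ii) for $G_{\theta_0}$. So Theorem 5.1 applies at $\theta_0$, with $V_n\asymp\varrho_n^2I$. By (4.1), $\varrho_n^2\le\lambda^{-d}+C/\nu\to0$.

Put $d_j=(\int H\hat I_j-\mu)/(\sqrt m\varrho_n)$. Lemmas 6.2–6.4 applied to $H$ give $Ed_j=o(m^{-1/2})$, $E|d_j|^2\le C$ and the Lindeberg condition. Together with (6.5), these imply

$$m^{-1/2}\sum_jd_j=O_p(1),\qquad m^{-1}\sum_j|d_j|^2=O_p(1),\qquad \max_j|d_j|=o_p(\sqrt m). \tag{6.8}$$

Also $\xi_j(\theta)=M(\theta)\mu+\sqrt m\varrho_nM(\theta)d_j$.

By compactness and the rank condition, $|M(\theta)\mu|\ge c_1|\theta-\theta_0|$ on $\Theta$ for some $c_1>0$. If $|\theta-\theta_0|\ge K\varrho_n$, let $u$ be the unit vector in the direction of $M(\theta)\mu$. Then

$$u'\xi_j(\theta)/(m\varrho_n)\ge c_1K/m+u'M(\theta)d_j/\sqrt m .$$

Use (6.4) and (6.8) as in the previous proof. With probability tending to one, uniformly over these $\theta$,

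$$\ell_n(\theta)/2\ge c_1K-C\Big|m^{-1/2}\sum_jd_j\Big|-\frac Cm\sum_j|d_j|^2-o(1).$$

The two random terms are $O_p(1)$ and do not depend on $K$. This proves (a). Since $\ell_n(\hat\theta)\le\ell_n(\theta_0)+o_p(1)=O_p(1)$, it also gives $\hat\theta-\theta_0=O_p(\varrho_n)$.

For $|\theta-\theta_0|\le K\varrho_n$, write

$$\xi_j(\theta)=\xi_j(\theta_0)+D(\theta-\theta_0)+o(\varrho_n)+\sqrt m\varrho_n\{M(\theta)-M(\theta_0)\}d_j .$$

By (6.6)–(6.8), Lemma 6.5 applies uniformly to the vectors $(mV_n)^{-1/2}\xi_j(\theta)$. It gives

$$\ell_n(\theta)=\big|V_n^{-1/2}\bar\xi(\theta_0)+V_n^{-1/2}D(\theta-\theta_0)\big|^2+o_p(1).$$

The singular values of $\varrho_nV_n^{-1/2}D$ are bounded away from zero and infinity. Hence $\hat\theta$ is within $o_p(\varrho_n)$ of the minimizer of this quadratic. Parts (b) and (c) follow by projecting the asymptotically standard normal vector $V_n^{-1/2}\bar\xi(\theta_0)$ onto the column space of $V_n^{-1/2}D$ and onto its orthogonal complement. ∎

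**Proof of Proposition 4.1.** Let $G^\sharp$ be the $2\pi/\delta$-periodic extension of $G\Psi(\delta\,\cdot)$ from $[-\pi/\delta,\pi/\delta]^d$. Its Fourier coefficients are the $a_k^0$. We have $\bar\sigma_k=\int e^{\iota\delta k'\omega}S(\delta\omega)\phi(\omega)\,d\omega$, and these numbers are summable by (6.1). Hence

$$\sum_{k\in\mathbb Z^d}a_k^0\bar\sigma_k=\int G^\sharp(\omega)S(\delta\omega)\phi(\omega)\,d\omega .$$

The function $G^\sharp S(\delta\,\cdot)$ is uniformly bounded and equals $G$ when $\|\delta\omega\|_\infty\le\pi/2$. By (4.3), the sum differs from $\int G\phi$ by $O(\delta^\beta)$.

Taylor expansion of $\cos(\omega'h)$ about $h=\delta k$, for $|\delta\omega|\le1$, gives

$$e_k\le C\int\min(1,|\delta\omega|^{q+1})\phi(\omega)\,d\omega=O(\delta^\beta).$$

Finally, $a_k=a_k^0$ unless $\delta\|k\|_\infty>L/2$. By (6.1), (4.1) and the Cauchy–Schwarz inequality,

$$\sum_k|a_k-a_k^0||\bar\sigma_k|\le C\min\Big\{L^{-(9d+3)}\sum_k|a_k^0|,\ \delta^{-d/2}L^{-(17d+6)/2}\Big\}. \tag{6.9}$$

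(a) Write $G(\omega)=\int e^{\iota h'\omega}\mu_G(dh)$, and let $\check\Psi(y)=(2\pi)^{-d}\int\Psi(u)e^{-\iota y'u}du$. This function decreases rapidly, and

$$a_k^0=\int\check\Psi(k-h/\delta)\,\mu_G(dh).$$

So $\sum_k|a_k^0|=O(1)$, and the first bound in (6.9) is $o(\lambda^{-d/2})$.

By Parseval's identity, $\sum_k\check\Psi(k-y)^2=(2\pi)^{-d}\int\Psi^2$ for every $y$. If $\mu_G$ has finite support, the cross terms between distinct atoms vanish as $\delta\to0$. Thus $\sum_ka_ka_k'$ tends to a positive multiple of $\sum_h\mu_G(\{h\})\mu_G(\{h\})'$. This matrix is nonsingular under linear independence.

(b) The second bound in (6.9) is $o(\lambda^{-d/2})$ when $\delta\ge\lambda^{-7}$. In Example 2, the integral defining $a_k^0$ for an indicator is the real part of a product of one-dimensional integrals. Integration by parts gives $|a_k^0|\le C\prod_l(1+|k_l|)^{-1}$. Hence $A_n^0=O(\log^d(L/\delta))=O(\log^d\lambda)$.

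(c) Let $g_n=\delta^{-d}a_k$ on $C_k$. Its Fourier transform is $G_n(\omega)=S(\delta\omega)\sum_ka_ke^{\iota\delta k'\omega}$. The last sum is the convolution of $G^\sharp$ with an approximate identity of width $1/L$, so $G_n\to G$ locally in measure. Plancherel's theorem gives

$$\Pi_n=c^{-2}(2\pi)^{-d}\int G_nG_n'.$$

If unit vectors $u_n$ converge to $u$, Fatou's lemma gives $\liminf\int(u_n'G_n)^2\ge\int(u'G)^2>0$. This proves (c).

(d) Dropping the cumulant can only decrease a variance. So $\operatorname{Var}(Z(s)Z(t))\ge\sigma(0)^2$, and

$$\Gamma_j\ge2\iiint g_n(h)g_n(\tilde h)'\,\sigma\Big(z+\frac{h-\tilde h}2\Big)\sigma\Big(z-\frac{h-\tilde h}2\Big)\prod_l\Big(1-\frac{|z_l|}b\Big)_+dz\,dh\,d\tilde h .$$

By (6.1), replacing the last product by $1$ changes the right side by $O((A_n^0)^2/b)=o(1)$. What remains is $2(2\pi)^d\int G_nG_n'\phi^2$, and Fatou's lemma applies as in (c). ∎

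**Proof of Corollary 5.3.** In both parts, Proposition 4.1(a) gives $A_n=O(1)$ and $\mathcal B_n=O(\delta^\beta)+o(\lambda^{-d/2})$.

In (a), we have $\nu\ge C^{-1}\lambda^{d(a-a')}$ and $\delta^\beta=o(\lambda^{-d/2})$. Also $\Lambda_n=O(1)$ by (4.1). So the conditions hold and $V_n\asymp\lambda^{-d}I$.

In (b),

$$\nu\ge C^{-1}\epsilon_n^d\lambda^{d\{a-d/(2\beta+d)\}},\qquad \lambda^{-d}\Lambda_n\asymp\{\lambda^{-d}+(n^2\delta^d/\lambda^d)^{-1}\}I.$$

Whichever term attains the maximum defining $\delta$, the quantity $\delta^{2\beta}$ is of smaller order than the expression in braces. This gives (C.4), and substituting for $\delta$ gives the rate. For $H$, Proposition 4.1(a) bounds $A_n^0$ and $\mathcal B_n$ in the same way, and $\varrho_n^2$ has the order of the expression in braces. ∎

**Proof of Proposition 5.4.** Since $G$ is even and nonzero, there is an even $\sigma_1\in C_c^\infty$ whose spectral density $\phi_1$, which may be signed, satisfies $\int G\phi_1\ne0$. The ratio $\phi_1/\phi_0$ is bounded and decreases rapidly. So $\phi_t>0$ for small $|t|$.

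Periodize the covariance of $\phi_t$ with period $2\lambda$. For large $\lambda$, this does not change it at lags between points of $\lambda\mathcal D_0$. The corresponding periodic Gaussian field has independent sine and cosine coefficients, with variances proportional to $\phi_t(\pi k/\lambda)$.

The data are a function of these coefficients. Their Kullback–Leibler divergence is therefore at most

$$Ct^2\sum_k(\phi_1/\phi_0)^2(\pi k/\lambda)\le Ct^2\lambda^d.$$

Pinsker's inequality completes the proof. ∎
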